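\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem*{bigtheo}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RHom}{R\mathcal{H}om}
\DeclareMathOperator{\Fil}{Fil}

\title[Partial degrees and higher Hida theory]{Partial degrees and higher Hida theory for Hilbert modular varieties at an arbitrary prime}
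\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct integral higher Hida theory for Hilbert modular varieties, with no hypothesis on the prime $p$. After localization at a non-Eisenstein ideal, the ordinary coherent cohomology in regular weight is torsion free, lies in a single degree, and is the specialization of a finite projective module over the Iwasawa algebra. This was known when $p$ is totally split. In general the families do not live on the ordinary locus, but on the loci where all the partial degrees of an isogeny are extremal. We also prove that suitable combinations of the partial degrees are monotone under the Hecke correspondence, whatever the ramification.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $F$ be a totally real field of degree $d\geq 2$, let $p$ be a prime, and let $\Sigma$ be the set of embeddings of $F$ in $\overline{\mathbb{Q}}_p$. A cuspidal Hilbert eigenform of regular weight occurs in the coherent cohomology of the Hilbert modular variety once for each subset $I\subset\Sigma$. It does so in degree $|I|$, and in a weight $(k_\tau)$ such that $k_\tau\leq 0$ exactly when $\tau\in I$. Hida's theory puts the ordinary classes with $I=\emptyset$ in $p$-adic families. Higher Hida theory asks for the same thing, with integral coefficients, for the other subsets.

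The first theories of this kind are those of Pilloni (\cite{Pi}) and Boxer--Calegari--Gee--Pilloni (\cite{BCGP}). Boxer and Pilloni conjectured that one exists for every Shimura variety, and constructed it for modular curves and Siegel varieties (\cite{BP1}, \cite{BP3}). Their higher Coleman theory (\cite{BP2}) is much more general, but it inverts $p$. For Hilbert modular varieties, the integral theory is due to Grossi (\cite{Gr}) when $p\geq 5$ is totally split in $F$; see also \cite{GLZ}. In \cite{BP1}, \cite{BP3} and \cite{Gr} the families are built on the ordinary locus. If there is only one prime above $p$, this locus accounts only for $I=\emptyset$ and $I=\Sigma$.

We treat all primes, including the ramified ones and $p=2$. Let $\cO$ be the ring of integers of a large $p$-adic field. Let $X$ and $Y$ be the compactified Pappas--Rapoport models over $\cO$, of level prime to $p$ and of Iwahori level. They carry automorphic line bundles $\omega^\kappa$ and $\omega_Y^\kappa$, and normalized Hecke operators $T$ and $U$ at $p$. Put $\Lambda=\cO[[(O_F\otimes\mathbb{Z}_p)^\times]]$, and fix the weight of the central character.

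\begin{bigtheo}
Let $\gm$ be a non-Eisenstein maximal ideal of the Hecke algebra, and let $I\subset\Sigma$. There is a finite projective $\Lambda$-module $M_I$, with a Hecke action, having the following properties.
\begin{enumerate}
\item If $k_\tau\leq 0$ for $\tau\in I$ and $k_\tau\geq 2$ for $\tau\notin I$, the $U$-ordinary part of $H^i(Y,\omega_Y^\kappa)_\gm$ is zero for $i\neq|I|$, and is isomorphic to $M_I\otimes_{\Lambda,\chi_\kappa}\cO$ for $i=|I|$.
\item If $k_\tau\leq -1$ for $\tau\in I$ and $k_\tau\geq 3$ for $\tau\notin I$, the same holds for the $T$-ordinary part of $H^i(X,\omega^\kappa)_\gm$.
\end{enumerate}
\end{bigtheo}

Here $\chi_\kappa$ is an explicit algebraic character. The range in (2) is the one obtained by Grossi in the split case, and (1) covers every regular weight. In these weights, every ordinary non-Eisenstein class modulo $p$ therefore lies in degree $|I|$ and lifts to characteristic zero. We do not treat Eisenstein ideals, weights with some $k_\tau=1$, or the $\Lambda$-adic duality of \cite{Gr}.

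What replaces the ordinary locus is described by the partial degrees of Sasaki (\cite{Sa}) and Bijakowski (\cite{Bi}). We say that an isogeny has type $I$ if its partial degrees are maximal on $I$ and zero elsewhere. We build an Igusa tower over the chains of isogenies of type $I$. To pass from the whole variety to these chains, one needs a function which is strictly monotone under $U$. For unramified $p$, the twisted degrees of Kassaei and Pilloni--Stroh have this property (\cite{Ka}, \cite{PS}; see \cite{Hs}). For ramified $p$, it is observed in \cite{Bi} that no single partial degree is monotone. We prove the following.

\begin{bigtheo}
There is an explicit non-empty open cone of coefficients $(c_\tau)$ with the following property. If $\phi_1$, $\phi_2$ are consecutive isogenies of Iwahori type whose composite is cyclic, then
$$\sum_\tau c_\tau\deg_\tau\phi_1\geq\sum_\tau c_\tau\deg_\tau\phi_2,$$
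with equality if and only if $\phi_1$ and $\phi_2$ are both of type $J$ for some $J\subset\Sigma$.
\end{bigtheo}

We do not use cohomology with supports. Instead we twist by a large power of a line bundle on which the Hecke correspondence vanishes outside the locus of type $I$. This is reminiscent of Witten's deformation in Morse theory, and plays the role of the changes of support in \cite{BP3}. The concentration in one degree comes from the primitive Hasse invariants of Reduzzi and Xiao (\cite{RX}). It is shown in \cite{Bi} that division by the $\pi$-torsion of the canonical subgroup shifts these invariants cyclically. We prove an analogue, for line bundles, for every type $I$. The resulting combinatorics is close to that of the periodic semi-meanders of Tian and Xiao (\cite{TX}).

The first section studies partial degrees along chains, and constructs the Igusa towers. The second takes place in characteristic $p$, and proves a vanishing theorem. In the third we define the Hecke operators and the modules $M_I$, and prove the main theorem.

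\section*{Notations}

Let $E$ be a sufficiently large finite extension of $\mathbb{Q}_p$, with integers $\cO$, uniformizer $\varpi$ and residue field $\FF$. Valuations are normalized by $v(\varpi)=1$. Let $\gP$ be the product of the primes $\gp$ of $F$ above $p$, and let $\pi\in F$ be a totally positive element generating $\gP$ at $p$.

The set $\Sigma_\gp$ of embeddings inducing $\gp$ is written $\{\tau_{i,j}\}$, with $i\in\mathbb{Z}/f_\gp$ and $1\leq j\leq e_\gp$. Here $i$ indexes the embeddings of the residue field, and Frobenius adds $1$ to it. We call $\tau=\tau_{i,j}$ \emph{initial} if $j=1$. If $\tau$ is initial we put $\tau'=\tau_{i-1,e_\gp}$ and $n_\tau=p$. Otherwise we put $\tau'=\tau_{i,j-1}$ and $n_\tau=1$.

Let $X$ be a smooth projective toroidal compactification of the Pappas--Rapoport model (\cite{PR}) of the Hilbert modular variety for $\mathrm{GL}_{2/F}$. Let $D$ be its boundary, and $X^{\min}$ the minimal compactification. We take the tame level small enough that the connected components are those of a fine moduli space, and that the sheaves $\omega^\kappa$ below descend. We use the following facts from \cite{RX}, \cite{Di1}, \cite{Di2} and \cite{Lan}.

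The graded pieces $\omega_\tau$ of the Pappas--Rapoport filtration are line subbundles of rank two subquotients $H_\tau$ of $H^1_{dR}(A)$. The polarization trivializes $\delta_\tau=\det H_\tau$. We put
$$\lambda_\tau=\omega_\tau^2\otimes\delta_\tau^{-1}=\omega_\tau(A)\otimes\omega_\tau(A^\vee).$$
Over $\FF$, a power of each $\lambda_\tau$ descends to $X^{\min}$, and some product of such powers is ample. The bundle $\bigotimes\omega_\tau$ comes from an ample bundle on the minimal compactification of the Deligne--Pappas model, in which the filtration is forgotten.

Fix an integer $w$. A weight is a family $\kappa=(k_\tau)$ with $k_\tau\equiv w \bmod 2$, and
$$\omega^\kappa=\bigotimes_\tau\omega_\tau^{k_\tau}\otimes\delta_\tau^{(w-k_\tau)/2}.$$
The sheaf $\omega^\kappa(-D)$ has no higher direct image on $X^{\min}$, over $\cO$ or over $\FF$.

We fix $I\subset\Sigma$. Put $\eps_\tau=-1$ if $\tau\in I$ and $\eps_\tau=1$ otherwise, and
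$$\mu_\tau=\lambda_\tau^{\eps_\tau},\qquad r_\tau=\frac{\eps_\tau(k_\tau-1)+1-w}{2},\qquad\chi_\kappa=\prod_\tau\tau^{r_\tau}.$$
If $\kappa_0$ is the weight with all $r_\tau=0$, then $\omega^\kappa=\omega^{\kappa_0}\otimes\bigotimes\mu_\tau^{r_\tau}$. We call $\kappa$ \emph{$I$-regular} if $\eps_\tau(k_\tau-1)\geq1$ for all $\tau$, and \emph{strongly $I$-regular} if $\eps_\tau(k_\tau-1)\geq 2$ for all $\tau$.

Let $\TT$ be the Hecke algebra over $\cO$ away from $p$ and the level. A maximal ideal is non-Eisenstein if it does not occur in the cohomology of any automorphic line bundle on $D_\FF$. This holds when its Galois representation is absolutely irreducible. A Hecke operator is a pull-back followed by a trace, along maps which are finite \'etale in the interior and toric at the boundary. The sheaves and correspondences below are defined compatibly with these maps, up to refinements of the cone decompositions, which do not change cohomology. The maps they induce therefore commute with $\TT$.

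\section{Partial degrees}

\subsection{Definitions}

Let $Y$ be a toroidal compactification of the Pappas--Rapoport model of level $\Gamma_0(\gP)$, smooth near its boundary, which we also denote by $D$. It carries an isogeny $\phi:A_0\to A_1$, and maps $s,t:Y\to X$ given by $A_0$ and $A_1$. Let $\psi=\pi\phi^{-1}$. We put
$$a_\tau=\phi^*:\omega_\tau(A_1)\to\omega_\tau(A_0),\qquad b_\tau=\psi^*:\omega_\tau(A_0)\to\omega_\tau(A_1),$$
and write $(a_\tau)$, $(b_\tau)$ for their divisors. In suitable local bases of the bundles $H_\tau$, one has $\phi^*=\mathrm{diag}(1,\tau(\pi))$ and $\psi^*=\mathrm{diag}(\tau(\pi),1)$. The scheme $Y$ is \'etale locally isomorphic to the spectrum of
$$\cO[a_\tau,b_\tau]_{\tau\in\Sigma}/(a_\tau b_\tau-\tau(\pi)).$$
Its special fiber is thus the reduced union of the smooth schemes $Y_J$, for $J\subset\Sigma$, where $Y_J$ is defined by $a_\tau=0$ for $\tau\in J$ and $b_\tau=0$ for $\tau\notin J$.

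\begin{defi}
The partial degrees of an isogeny over a valuation ring are $\deg_\tau\phi=v(a_\tau)$. An isogeny has \emph{type $J$} if $b_\tau$ is invertible for $\tau\in J$ and $a_\tau$ is invertible for $\tau\notin J$.
\end{defi}

These are the partial degrees of $\ker\phi$ in the sense of \cite{Bi}. We put $\Delta_\tau=(a_\tau)$ for $\tau\notin I$ and $\Delta_\tau=(b_\tau)$ for $\tau\in I$. We define
$$\theta_\tau:\mu_\tau(A_1)\to\mu_\tau(A_0)$$
as $\phi^*\otimes(\psi^\vee)^*$ if $\tau\notin I$, and as the transpose of $\psi^*\otimes(\phi^\vee)^*$ if $\tau\in I$. Its divisor is $2\Delta_\tau$.

On the generic fiber, the Kodaira--Spencer isomorphism $\Omega^1(\log D)=\bigoplus\lambda_\tau$ is compatible with isogenies. Choose a total order on $\Sigma$ extending the order of the indices $j$. The partial sums define a filtration of $\Omega^1_X(\log D)$ by subbundles $\Fil^{\leq\tau}$, with graded pieces $\lambda_\tau$. More precisely, the Gauss--Manin connection induces a connection on $H_\tau$ modulo $\Fil^{<\tau}$, and the second fundamental form of $\omega_\tau$ identifies $\lambda_\tau$ with the graded piece (\cite{RX}). Inside $\lambda_\tau[1/p]$ on $Y$, put
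$$\eta_\tau=s^*\lambda_\tau\big((b_\tau)\big)=t^*\lambda_\tau\big((a_\tau)\big).$$
By \cite{Di1} and \cite{Di2}, the dualizing sheaf of $Y$ satisfies $K_Y(D)=\bigotimes\eta_\tau$.

\begin{lemm}\label{forms}
Locally on $Y$, there is a form $\xi_\tau\in\Fil^{\leq\tau}[1/p]$ whose $\tau$-component generates $\eta_\tau$, and which is the sum of a regular form and of logarithmic differentials with regular coefficients. Where $a_\tau$ or $b_\tau$ is invertible, it can be taken to come from $X$.
\end{lemm}

\begin{proof}
If $b_\tau$ or $a_\tau$ is invertible, pull back a form by $s$ or by $t$. Otherwise use the bases above, so that $\omega_\tau(A_0)$ is generated by $(1,b_\tau)$. Since $\phi^*$ is horizontal and both connections are integral, the connection on $H_\tau(A_0)$ has a matrix $\left(\begin{smallmatrix}\alpha&\beta\\ \tau(\pi)\gamma&\delta\end{smallmatrix}\right)$ with $\alpha,\beta,\gamma,\delta$ regular. Modulo $\Fil^{<\tau}$, its second fundamental form is
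$$b_\tau\,(d\log b_\tau+a_\tau\gamma+\delta-\alpha-b_\tau\beta).$$
This generates $s^*\lambda_\tau$, and we take for $\xi_\tau$ the form in parentheses.
\end{proof}

A \emph{chain} is a sequence $A_0\to\dots\to A_n$ of points $\phi_1,\dots,\phi_n$ of $Y$. In characteristic zero, it is \emph{cyclic} if the kernel of the composite is a cyclic $O_F$-module. Let $S_n$ be the normalization of the closure in $Y^n$ of the variety of cyclic chains. Thus $S_1=Y$, and we put $S_0=X$. We again write $s,t:S_{n+1}\to S_n$ for the maps forgetting the last and the first term. They satisfy $st=ts$. Let $V_n(J)\subset S_n$ be the open set where all the isogenies have type $J$; it contains the generic fiber. We put $V_n=V_n(I)$.

\subsection{The twisted degree}

Let $R=O_K[[z_1,\dots,z_m]]$, where $K$ is a complete discretely valued extension of $E$ with perfect residue field $k$. Write $R$ as a quotient of $\gS=W(k)[[z_0,\dots,z_m]]$, sending $z_0$ to a uniformizer of $K$, and let $\sigma(z_i)=z_i^p$. By \cite{Lau}, which allows $p=2$, $p$-divisible groups and finite flat $p$-groups over $R$ are classified by their contravariant Breuil--Kisin modules $M$. The cokernel of $\sigma^*M\to M$ is the module of invariant differentials.

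The ring $\gS\otimes O_F$ is a product of regular local rings $\gS_{\gp,i}$, over which $M(A)$ is free of rank two. For $\tau=\tau_{i,j}$, let $E_\tau$ generate the kernel of the map $\gS_{\gp,i}\to R$ given by $\tau$.

\begin{theo}\label{monotone}
Suppose that $n_\tau c_\tau>c_{\tau'}$ for all $\tau$. For every cyclic chain $A_0\to A_1\to A_2$ over $K$, one has
$$\sum c_\tau\deg_\tau\phi_1\geq\sum c_\tau\deg_\tau\phi_2.$$
Equality holds if and only if $\phi_1$ and $\phi_2$ are both of type $J$ for some $J$.
\end{theo}

\begin{proof}
Suppose first that the reduction is toric. At each $\gp$, the partial degrees of an isogeny are all maximal if its kernel is the multiplicative subgroup, and all zero otherwise. If $\ker\phi_2$ is multiplicative at $\gp$, then $\ker\psi_1$ is not, so $\ker\phi_1$ is. The $c_\tau$ are positive, and the result follows.

Suppose now that the reduction is good, and take $R=O_K$. For $\tau=\tau_{i,j}$, let $M_\tau(A)\subset M(A)_{\gp,i}$ be the inverse image of the $j$-th step of the Pappas--Rapoport filtration. It is free of rank two, since the quotient is free over $O_K$. Let $M_\tau^-$ be $\sigma^*M_{\tau'}$ if $\tau$ is initial, and $M_{\tau'}$ otherwise. We have exact sequences
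$$0\to M_\tau^-(A)\to M_\tau(A)\to\omega_\tau(A)\to0,$$
in which the first map has determinant $E_\tau$ up to a unit. It follows that $\phi^*:M_\tau(A_1)\to M_\tau(A_0)$ has determinant $\pi$ up to a unit, as this is true for $j=e_\gp$. Its cokernel $Q_\tau(\phi)$ is therefore free of rank one over $k[[z_0]]$. By the snake lemma, the cokernel of $Q_\tau^-(\phi)\to Q_\tau(\phi)$ is $O_K/a_\tau$.

The map $\psi_1^*$ induces maps
$$Q_\tau(\phi_1)\to M_\tau(A_1)/\pi\to Q_\tau(\phi_2).$$
The composite is injective, because $\psi_1:\ker\phi_2\to\ker\phi_1$ is an isomorphism on the generic fiber. Let $\nu_\tau\geq0$ be the length of its cokernel, divided by the ramification index of $K/E$. Comparing the two paths from $Q_\tau^-(\phi_1)$ to $Q_\tau(\phi_2)$ gives
$$\deg_\tau\phi_1-\deg_\tau\phi_2=n_\tau\nu_{\tau'}-\nu_\tau.$$
The difference between the two sides of the inequality is thus $\sum(n_\tau c_\tau-c_{\tau'})\nu_{\tau'}\geq0$.

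If it vanishes, all the $\nu_\tau$ are zero. Then $M_\tau(A_1)/\pi$ is the direct sum of the images of $\psi_1^*$ and $\phi_2^*$, and so is $M_\tau^-(A_1)/\pi$. Hence $O_K/a_\tau(\phi_1)$ is a direct factor of the cyclic module $\omega_\tau(A_1)/\tau(\pi)$. So $\deg_\tau\phi_1$ is $0$ or $v(\tau(\pi))$, and it equals $\deg_\tau\phi_2$. The converse is clear.
\end{proof}

The choice $c_{\tau_{i,j}}=e_\gp+j$ satisfies the hypothesis. After perturbing and scaling it, we fix integers $c_\tau$ satisfying the hypothesis, and such that the multiplicities $\ell(J)$ of the $Y_J$ in the divisor
$$L=\sum c_\tau\,(a_\tau)$$
are distinct. Since $S_2$ is normal and flat over $\cO$, the theorem gives the following.

\begin{coro}\label{lyap}
The divisor $s^*L-t^*L$ on $S_2$ is effective, and its complement is $\bigcup_JV_2(J)$.
\end{coro}

\subsection{Chains of constant type}

The special fiber of $V_n$ meets the boundary only if $I$ is a union of sets $\Sigma_\gp$. In that case it consists of chains of ordinary abelian varieties. By Tate uniformization, $V_n$ is then a torus embedding along the boundary. The maps $s$ and $t$ are toric there, and the degree of $s$ is $\prod_{\tau\notin I}\tau(\pi)$ up to a unit. Recall that a proper, generically finite toric map has no higher direct images of the structure sheaf, and that its trace is divisible by its degree.

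\begin{prop}\label{smooth}
In the interior, $V_n$ is smooth over $\cO$, and it coincides with $V_1\times_X\dots\times_XV_1$ near the special fiber. In particular $V_{n+2}$ is there the Tor-independent fiber product of two copies of $V_{n+1}$ over $V_n$.
\end{prop}

\begin{proof}
On $V_1$, the forms $\xi_\tau$ are a basis of $\Omega^1$. The maps $s^*$ and $t^*$ on differentials are triangular, with diagonal entries $b_\tau$ and $a_\tau$. The conormal map of the fiber product in $V_1^n$ is thus block triangular. Its block at $\tau$ is a bidiagonal $n\times(n-1)$ matrix with entries $a_\tau$ and $-b_\tau$, and one of the two diagonals consists of units. So the fiber product is smooth of relative dimension $d$.

An isogeny of type $I$ is invertible on $\omega_\tau$ for $\tau\notin I$, and on $H_\tau/\omega_\tau$ for $\tau\in I$. At a point of the special fiber, the composite $A_0\to A_n$ is therefore non-zero on every $H_\tau$. It is thus divisible by no $\gp$, and the chains specializing to this point are cyclic.
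\end{proof}

Let $G_n=(O_F/\gP^n)^\times$. On $V_n$ the bundles $\mu_\tau(A_j)$ are identified by the maps $\theta_\tau$.

\begin{prop}\label{igusa}
There are \'etale $G_n$-torsors $P_n$ over $V_n$, with compatible identifications of $s^*P_n$ and $t^*P_n$ with the quotient of $P_{n+1}$. The line bundle modulo $\tau(\pi)^n$ attached to $P_n$ and to the character $\tau$ is $\mu_\tau$, and the isomorphism $t^*P_n\simeq s^*P_n$ induces $\theta_\tau$.
\end{prop}

\begin{proof}
Let $C=\ker(A_0\to A_n)$ and $C'=A_0[\gP^n]/C$. Let $\mathbb{G}_I$ be the $p$-divisible group over $\cO$ whose module is $\gS\otimes O_F$, with Frobenius $\gamma_0=\prod_{\tau\in I}E_\tau$. Let $R$ be the completed strict henselization of $V_n$ at a closed interior point of the special fiber. It is a power series ring by Proposition \ref{smooth}. We claim that $C\simeq\mathbb{G}_I[\gP^n]$ over $R$, compatibly with $O_F$.

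The map $M(A_n)\to M(A_0)$ has determinant $\pi^n$ up to a unit. It is non-zero modulo each maximal ideal, because it is non-zero on $H_\tau$ for $\tau$ initial. So $M(C)$ is free of rank one over $(\gS\otimes O_F)/\pi^n$. Let $\gamma$ be its Frobenius. The cokernel $\omega_C$ of $\gamma$ is filtered, with graded pieces $\omega_\tau(A_0)/\tau(\pi)^n$ for $\tau\in I$. It is therefore killed by $\gamma_0$, and $\gamma$ divides $\gamma_0$. When $z_1=\dots=z_d=0$, the cokernels of $\gamma$ and $\gamma_0$ have the same length. So $\gamma$ is a unit multiple of $\gamma_0$. By Lang's theorem and successive approximation, every unit is of the form $\sigma(x)/x$, and this proves the claim. The same argument shows that the filtration of $\omega_C$ is given by partial products of the $E_\tau$. It is thus respected by every such isomorphism.

Let $P^+$ be the normalization of $V_n$ in the generic $G_n$-torsor of isomorphisms $\mathbb{G}_I[\gP^n]\simeq C$. By the claim, it is \'etale in the interior, and the universal isomorphism extends to it. Along the boundary it is the usual Igusa torsor, defined at each $\gp$ by the multiplicative part of a semi-abelian scheme. Define $P^-$ in the same way with $C'$ and $\Sigma\setminus I$.

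Using differentials of $C$, of $C'$ and of their Cartier duals, $P^+\times P^-$ trivializes modulo $\tau(\pi)^n$ the bundles $\omega_\tau(A_0)$ and $\omega_\tau(A_0^\vee)$ for $\tau\in I$, and the bundles $\omega_\tau(A_n^\vee)$ and $\omega_\tau(A_n)$ for $\tau\notin I$. In both cases $(x,x')\in G_n^2$ multiplies the resulting generator of $\mu_\tau$ by $\tau(x/x')$. We let $P_n$ be the quotient of $P^+\times P^-$ by the diagonal, with $G_n$ acting so that $\mu_\tau$ corresponds to $\tau$. It does not involve the polarization.

On $V_{n+1}$, the map $\psi_1$ identifies $t^*C$ with $s^*C$, and $\phi_1$ identifies $s^*C'$ with $t^*C'$. This gives the required identifications. They induce $\theta_\tau$ by the definition of this map.
\end{proof}

\section{Partial Hasse invariants}

In this section all schemes are over $\FF$.

\subsection{Relations along a chain}

Let $Z$ be the Stein factorization of $Y_I\to X^{\min}\times X^{\min}$. It is normal, and is obtained by adding finitely many points to the interior of $Y_I$. Let
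$$Z_n=Z\times_{X^{\min}}\dots\times_{X^{\min}}Z$$
be the space of chains of length $n$, with projections $p_0,\dots,p_n$. It is finite over $(X^{\min})^{n+1}$. Let $y_\tau^j\in\mathrm{Pic}(Z_n)_{\mathbb{Q}}$ be the class of $\mu_\tau(A_j)$.

We recall from \cite{RX} the surjections $H_\tau\to\omega_{\tau'}^{n_\tau}$. If $\tau$ is not initial, the map is multiplication by $\pi$. If $\tau$ is initial, it is division by $\pi^{e_\gp-1}$ followed by the Verschiebung. These maps commute with isogenies. Their restrictions $h_\tau$ to $\omega_\tau$ are the primitive Hasse invariants, which are invertible at the cusps.

\begin{lemm}\label{relations}
The square of $y_\tau^j$ acts by zero on rational Chow groups. Moreover, for every half-integer $h$ with $0<h<n$,
\begin{equation}\label{link}
y_\tau^{\,h-\eps_\tau/2}=n_\tau\,y_{\tau'}^{\,h+\eps_{\tau'}/2}.
\end{equation}
\end{lemm}

\begin{proof}
We write classes additively, so that $\delta_\tau=0$ and $\lambda_\tau=2\omega_\tau$. The invariant $h_\tau$ is a section of $n_\tau\omega_{\tau'}-\omega_\tau$. Where it vanishes, $H_\tau/\omega_\tau\simeq\omega_{\tau'}^{n_\tau}$, so $n_\tau\omega_{\tau'}+\omega_\tau$ is trivial. The product of the two classes thus acts by zero, that is, $\omega_\tau^2=n_\tau^2\omega_{\tau'}^2$. Going once around $\Sigma_\gp$ gives $\omega_\tau^2=0$.

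It is enough to prove (\ref{link}) for $n=1$, and in the interior, since $Z$ is normal and $d\geq2$. Let $R_\tau\subset H_\tau(A_0)$ be the image of $\phi^*$, which is the kernel of $\psi^*$. Let $R'_\tau\subset H_\tau(A_1)$ be the image of $\psi^*$, which is the kernel of $\phi^*$. Their classes are opposite. If $\tau\notin I$, then $b_\tau=0$, so $\omega_\tau(A_0)=R_\tau$. If $\tau\in I$, then $\omega_\tau(A_1)=R'_\tau$. In both cases the left side of (\ref{link}) is $2R_\tau$.

If $\tau'\notin I$, the surjection $H_\tau(A_1)\to\omega_{\tau'}(A_1)^{n_\tau}$ kills $R'_\tau$, because $b_{\tau'}=0$. So $R_\tau=n_\tau\omega_{\tau'}(A_1)$. If $\tau'\in I$, one finds in the same way $R'_\tau=n_\tau\omega_{\tau'}(A_0)$. In both cases the right side is $2R_\tau$.
\end{proof}

We record these relations in a directed graph. Its vertices are the pairs $(\tau,j)$, and we call $j$ the time. Each relation (\ref{link}) is an arrow from the vertex on the right to the vertex on the left. The vertex $(\tau,j)$ has an incoming arrow with $h=j+\eps_\tau/2$ and an outgoing arrow with $h=j-\eps_\tau/2$, provided these lie between $0$ and $n$. The graph is thus a disjoint union of paths and cycles. Along a path, the classes are positive multiples of each other. On a cycle, they are zero.

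Some combination of the $y_\tau^j$ is ample. Since their squares vanish, a closed subvariety on which they are all proportional to one of $m$ among them has dimension at most $m$. Put
$$\varrho=\sum_\gp\min\big(|\Sigma_\gp\cap I|,\,|\Sigma_\gp\setminus I|\big).$$

\begin{prop}\label{dimension}
The fibers of $p_0:Z_n\to X^{\min}$ have dimension at most $\varrho$. In the interior, the fiber product $Y_I\times_XY_I$ is Tor-independent, it is a local complete intersection of dimension $d$, and the chains of type $I$ are dense in it.
\end{prop}

\begin{proof}
On a fiber of $p_0$, the classes on the paths which reach time $0$ vanish. Any other path starts at a vertex $(\tau,n)$ with $\tau\notin I$, and ends at such a vertex with $\tau\in I$, above the same prime. There are at most $\varrho$ of these paths.

There are exactly $d$ vertices without an incoming arrow, hence $d$ paths, and $\dim Z_2\leq d$. As $X$ and $Y_I$ are smooth of dimension $d$, only the density remains to be proved. If $a_\tau=b_\tau=0$ for the $j$-th isogeny, then $\omega_\tau(A_{j-1})=R_\tau$ and $\omega_\tau(A_j)=R'_\tau$. Hence $y_\tau^{j-1}+y_\tau^j=0$. For $n=2$, one of these two vertices is the end of a path. The new relation either kills the classes on this path or makes them proportional to those on another one. So this locus has dimension at most $d-1$.
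\end{proof}

\subsection{A vanishing theorem}

Put $\eps_\gp=\sum_{\tau\in\Sigma_\gp}\eps_\tau$ and $d_-=\sum_{\eps_\gp<0}|\eps_\gp|$. Note that
$$\varrho+d_-=|I|.$$
Fix $n$ large compared with $d$, and let $\cW=p_0(Z_n)\cap p_n(Z_n)$. It is the image of $Z_{2n}$ under the middle projection.

\begin{prop}\label{positive}
There is a line bundle $\cM=\bigotimes\mu_\tau^{m_\tau}$ on $X^{\min}$, with all $m_\tau\geq0$, such that for every coherent sheaf $\cG$ supported on $\cW$,
$$H^i(X^{\min},\cG\otimes\cM^b)=0\quad\text{for }i>d_-\text{ and }b\gg0.$$
\end{prop}

\begin{proof}
Index the terms of $Z_{2n}$ by $[-n,n]$. Let $\omega_\gp=\sum_{\tau\in\Sigma_\gp}\omega_\tau$, and
$$B_\gp=\sum_{|j|\leq d}\omega_\gp(A_j),\qquad B^+=\sum_{\eps_\gp>0}B_\gp,\qquad B^-=\sum_{\eps_\gp<0}B_\gp.$$

One turn around $\Sigma_\gp$ in the graph changes the time by $-\eps_\gp$. If $\eps_\gp=0$, the vertices above $\gp$ with $|j|\leq d$ lie on cycles, and $B_\gp=0$. Otherwise they lie on $|\eps_\gp|$ paths, each of which passes through time $0$. So $B^+$ and $B^-$ are combinations of the $y_\tau^0$, and we regard them as classes on $\cW$. Moreover $(B^-)^{d_-+1}$ is numerically zero, by Lemma \ref{relations}.

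Suppose that $\eps_\gp>0$. A path crosses time $j$ downwards at vertices with $\eps_\tau=1$, and upwards at the others. The signs of its successive crossings are therefore $+,-,\dots,+$. The corresponding classes are multiples $N_1\leq N_2\leq\cdots$ of the first one, and $N_1-N_2+N_3-\cdots>0$. Since $2\omega_\gp(A_j)=\sum\eps_\tau y_\tau^j$, the class $B^+$ is a combination of the $y_\tau^0$ with non-negative coefficients. We scale $B^+$ and $B^-$ so that they are line bundles, and take $\cM=B^+$.

On every integral proper scheme over $X^{\min}$, a positive multiple of $\omega_\gp$ has a non-zero section. If the scheme meets a cusp, use the classical Hasse invariant at $\gp$. Otherwise, use the generalized Hasse invariant of the generic Ekedahl--Oort stratum of the $\gp$-part of $A[p]$. This is a section of a positive power of the determinant of the Hodge bundle on the closed stratum, invertible on the open stratum (\cite{Bo}, \cite{GK}). It follows that $B^+$ and $B^-$ are nef on $\cW$. By Stein factorization, it also follows that every subvariety of $\cW$ has a finite cover on which a positive multiple of $B^-$ has a non-zero section.

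We claim that $B^++B^-$ is ample on $\cW$. On $Z_{2n}$ it is semi-ample, as it comes from the Deligne--Pappas models. Consider a curve on which it has degree zero. If the curve meets a cusp, $p_0$ contracts it. Otherwise the $A_j$ with $|j|\leq d$ are constant along it, and so are the isogenies between them. For $\tau$ initial, $H_\tau$ does not depend on the filtration, so the bundle $R_\tau$ of each of these isogenies is constant. Each of the paths above contains a vertex whose class is $2R_\tau$ for such a $\tau$ and such an isogeny. All the $y_\tau^0$ thus have degree zero, and again $p_0$ contracts the curve. Let $Z'$ be the image of $Z_{2n}$ under the product of $p_0$ and of the map defined by $B^++B^-$. We have shown that $B^++B^-$ is ample on $Z'$. So $Z'\to\cW$ is finite and surjective, and the claim follows.

The rest is an induction in the manner of \cite{Ku}. Let $\cG$ be a coherent sheaf on a scheme finite over a thickening of $\cW$, on which $B^-$ has numerical dimension at most $\nu$. We prove, by induction on the dimension, that
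$$H^i\big(\cG(bB^++cB^-)\big)=0\quad\text{for }i>\nu,\ b\gg0\text{ and all }c\geq0.$$
The numerical dimension of a nef class does not increase on subvarieties. By the usual d\'evissage we may thus pass to a finite cover, and assume that the scheme is integral, that $\cG$ is torsion free, and that $c_0B^-$ has a non-zero section for some $c_0>0$.

If $\nu=0$, then $B^+$ is ample, and we apply Fujita's vanishing theorem (\cite{Fu}). If $\nu>0$, the numerical dimension of $B^-$ on the zero locus of the section is at most $\nu-1$. By induction, for $i>\nu$ and $b\gg0$, the map
$$H^i\big(\cG(bB^++cB^-)\big)\to H^i\big(\cG(bB^++(c+c_0)B^-)\big)$$
is injective for all $c\geq0$. For $c\geq b\gg0$ these groups vanish by Fujita's theorem. This completes the induction, and the proposition is the case $\nu=d_-$, $c=0$.
\end{proof}

Let $\cF$ be a coherent sheaf on $X^{\min}$, with a map $u:Rs_*Lt^*\cF\to\cF$, where $s,t$ are the projections of $Z$. Together with $\prod\theta_\tau^{bm_\tau}$, it defines an endomorphism $T_b$ of $H^i(X^{\min},\cF\otimes\cM^b)$.

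\begin{theo}\label{vanishing}
For $i>|I|$ and $b\gg0$, the operator $T_b$ is nilpotent.
\end{theo}

\begin{proof}
Let $\Phi=Rs_*Lt^*$, and let $\Psi=Rt_*s^!$ be its right adjoint. Put $\Gamma_b=R\Gamma(-\otimes\cM^b)$. Pull-back, trace and the map $t^*\cM^b\to s^*\cM^b$ give natural transformations $\Gamma_b\to\Gamma_b\Phi$ and $\Gamma_b\Psi\to\Gamma_b$. The operator $T_b$ is obtained by composing the first with $u$, or equally the second with the adjoint of $u$. By naturality, $T_b^{2n}$ factors through the image under $\Gamma_b$ of the map
$$\Phi^n\cF\to\cF\to\Psi^n\cF,$$
which does not depend on $b$.

The complex $\Phi^n\cF$ is the direct image under $p_0$ of a complex on $Z^n$ with coherent cohomology, in degrees $\leq0$ and supported on $Z_n$. It is thus supported on $p_0(Z_n)$, and lies in degrees $\leq\varrho$ by Proposition \ref{dimension}. The complex $\Psi^n\cF$ is bounded below and supported on $p_n(Z_n)$. If $\mathcal{I}$ is the ideal of $p_n(Z_n)$, our map therefore factors through $\Phi^n\cF\otimes^L\cO_{X^{\min}}/\mathcal{I}^m$ for some $m$. This complex is supported on $\cW$, in degrees $\leq\varrho$. For $b\gg0$, its twist by $\cM^b$ has no cohomology in degrees $>\varrho+d_-=|I|$, by Proposition \ref{positive}.
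\end{proof}

The relations (\ref{link}) are preserved if one reverses time and replaces $I$ by its complement. The theorem therefore also holds, for suitable $m_\tau\geq0$, with $s$, $t$, $\mu_\tau$, $|I|$ replaced by $t$, $s$, $\mu_\tau^{-1}$, $d-|I|$. We call this its transposed form.

\section{The ordinary cohomology}

\subsection{Definition of the operators}\label{operators}

Let $s,t:C\to S$ be maps of proper $\cO$-schemes. A \emph{correspondence} on a coherent sheaf $\cG$ is a map $u:Lt^*\cG\to s^!\cG$. It induces an endomorphism of $R\Gamma(S,\cG)$, whose ordinary projector we denote by $e$. We will often use the following remark: if $\alpha$ and $\beta$ are maps in opposite directions between finitely generated $\cO$-modules, then $\alpha$ identifies the ordinary parts for $\beta\alpha$ and for $\alpha\beta$.

Suppose that $S=S_{n+1}$ and $C=S_{n+2}$. Since $st=ts$, a correspondence gives a map $Rs_*\cG\to Rt_*\cG$ on $S_n$, which induces the same endomorphism. Conversely, such a map gives $\cG\to s^!Rt_*\cG$ by adjunction. Restrict both copies of $S_{n+1}$ to the interior of $V_{n+1}(J)$. There $s^!$ is a twist of $Ls^*$, and base change holds by Proposition \ref{smooth}. We obtain a correspondence over the interior of $V_{n+2}(J)$, which we call the \emph{restriction} of the map. The restriction of the map attached to $u$ is $u$.

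On the generic fiber of $S_{n+1}\rightrightarrows S_n$, define a correspondence on $\omega^\kappa(A_n)$ by
$$u_\kappa=\prod_\tau\tau(\pi)^{r_\tau-1}\cdot\phi_{n+1}^*\otimes\mathrm{tr}_s.$$
Then $u_\kappa=u_{\kappa_0}\otimes\prod\theta_\tau^{r_\tau}$. For $n=0$, the formula for $K_Y$ shows that the vertical part of the divisor of $\mathrm{tr}_s$ is $\sum(b_\tau)$. The vertical part of the divisor of $u_\kappa$ is therefore
\begin{equation}\label{divisor}
\sum_\tau\eps_\tau(k_\tau-1)\Delta_\tau.
\end{equation}
For $\kappa$ $I$-regular this is effective. We obtain an operator $T$ on the cohomology of $\omega^\kappa$ and of $\omega^\kappa(-D)$, normalized as in \cite{ERX} and \cite{Di1}. For all $n$ and $\kappa$, the map $u_\kappa$ extends over $V_{n+1}$, by base change in the interior and by the toric description at the boundary. If $\kappa$ is $I$-regular and $J\neq I$, it extends over $V_{n+1}(J)$ and is divisible by $\varpi$ there.

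Let $\kappa$ be $I$-regular. On $Y$ we put
$$\omega_Y^\kappa=t^*\omega^\kappa\Big(\sum_{\tau\notin I}\Delta_\tau\Big),\qquad\widetilde\omega_Y^\kappa=t^*\omega^\kappa\Big(\sum_{\tau\in\Sigma}\Delta_\tau\Big).$$
For example, if $w=0$, then $\omega_Y^\kappa$ is $K_Y(D)$ in parallel weight $2$ and $\cO_Y$ in weight $0$. From now on $\cF$ denotes either $\omega_Y^\kappa$, or $\widetilde\omega_Y^\kappa$ with $\kappa$ strongly $I$-regular. For real numbers $c$ and $a\geq0$, put
$$\cF_{c,a}=\cF\Big(-\sum_J\lceil c-a\ell(J)\rceil\,Y_J\Big).$$

\begin{prop}\label{integral}
The sheaf $\cF_{c,a}$ is Cohen--Macaulay, and $u_\kappa$ extends uniquely to a correspondence on it over $S_2$. These extensions are compatible with inclusions.
\end{prop}

We denote the resulting operators by $U$.

\begin{proof}
The first assertion is the Cohen--Macaulay property of conic modules (see \cite{BG}). Indeed, let $P$ be the monoid of integral affine functions which are non-negative on the box $\prod[0,v(\tau(\pi))]$. The local model of $Y$ is $\cO[P]/(z-\varpi)$, where $z$ is the constant function $1$. Our sheaf comes from the module spanned by the integral affine functions which are at least $c-a\ell$. We may take $c$ and $a$ rational. This module is then a direct factor of $\cO[\frac1mP]$ for some $m$, which is Cohen--Macaulay by Hochster's theorem.

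Put $\cF_{c,a}^*=\mathcal{H}om(\cF_{c,a},K_Y)$. By duality, a correspondence on $\cF_{c,a}$ is the same as a pairing
$$t^*\cF_{c,a}\otimes s^*\cF_{c,a}^*\to K_{S_2},$$
where $K_{S_2}$ is the reflexive dualizing sheaf. This gives uniqueness and compatibility. It remains to check regularity at the generic point of a component $\Gamma$ of the special fiber. Let $m$ be the multiplicity of $\Gamma$.

Put $\eta=\bigotimes_{\tau\notin I}t^*\eta_\tau\otimes\bigotimes_{\tau\in I}s^*\eta_\tau$. Let $j$ be $0$ for $\omega_Y^\kappa$ and $1$ for $\widetilde\omega_Y^\kappa$. The lattices $t^*\eta_\tau$ and $s^*\eta_\tau$ in $\lambda_\tau(A_1)[1/p]$ differ by $t^*(b_\tau)-s^*(a_\tau)$. Hence $u_\kappa$, viewed as a rational map $t^*\cF\otimes s^*(\cF^{-1}\otimes K_Y(D))\to\eta$, has divisor
$$\sum_{\tau\notin I}(k_\tau-2)\,t^*\Delta_\tau+\sum_{\tau\in I}\big((-k_\tau-j)\,t^*\Delta_\tau+j\,s^*\Delta_\tau\big).$$
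This divisor is effective.

By Lemma \ref{forms}, $\eta$ is generated by a wedge product of $d$ logarithmic forms. Such a product vanishes to order at least $m-1$ along $\Gamma$, as a section of $K_{S_2}$. To see this, choose a uniformizer $z_0$ at $\Gamma$, and lifts $z_1,\dots,z_d$ of a separating transcendence basis of its function field. They present $S_2$ locally as a hypersurface $\varpi=\gamma z_0^m$ in a scheme \'etale over affine space. The form $dz_1\cdots dz_d$ is a generator of $K_{S_2}$ times $\partial_0(\gamma z_0^m)$. Replacing $dz_i$ by $d\log z_0$ changes this factor to $\pm\partial_i(\gamma z_0^m)/z_0$. All these factors have order at least $m-1$.

Finally, trivialize $\cF$ and $K_Y$ locally. Sections $g$ of $\cF_{c,a}$ and $g'$ of $\cF^*_{c,a}$ satisfy
$$(g)\geq c(\varpi)-aL,\qquad(g')\geq(\epsilon-1-c)(\varpi)+aL$$
for some $\epsilon>0$. By Corollary \ref{lyap}, $t^*g\cdot s^*g'$ has order $>-m$ along $\Gamma$, hence at least $1-m$. The pairing is therefore regular.
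\end{proof}

\begin{lemm}\label{graded}
Let $\cF''\subset\cF'$ be two of the sheaves $\cF_{c,a}$, whose divisors differ by $Y_J$. Then $\cG=\cF'/\cF''$ is a line bundle on $Y_J$. There is a unique map $Rs_*\cG\to Rt_*\cG$ whose restriction to $V_2(J)$ is induced by $u_\kappa$, and together with $U$ it acts on the long exact sequence of cohomology. If $J\neq I$, then $eR\Gamma(\cF'')\simeq eR\Gamma(\cF')$.
\end{lemm}

\begin{proof}
The sheaf $\cG$ has depth $d$ at the closed points of the smooth scheme $Y_J$, and is generically of length one. So it is a line bundle on $Y_J$.

Consider $\RHom(Rs_*\cG,Rt_*\cG)$ on $X_\FF$. In the interior, it is the direct image of a line bundle on $Y_J\times_XY_J$, by duality, base change and Proposition \ref{dimension}. Near the boundary, $Rs_*\cG$ and $Rt_*\cG$ are torsion free sheaves. So this complex lies in degrees $\geq0$. In particular, maps $Rs_*\cG\to Rt_*\cG$ are the same over $X$ and over $X_\FF$. By the density in Proposition \ref{dimension}, such a map is determined by its restriction to $V_2(J)$.

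The maps attached to $u_\kappa$ on $\cF''$ and $\cF'$ can be completed to a morphism of triangles. The third map has the required restriction, since $\cF'\to\cG$ is surjective. If $J\neq I$, this restriction is zero, and so is the map.
\end{proof}

We can now state the main result.

\begin{theo}\label{main}
Let $\gm$ be non-Eisenstein. There is a finite projective $\Lambda$-module $M_I$, with commuting actions of $\TT$ and $U$, such that the following hold.
\begin{enumerate}
\item If $\kappa$ is $I$-regular, then $eH^i(Y,\omega_Y^\kappa)_\gm=0$ for $i\neq|I|$, and there is an isomorphism of $\TT[U]$-modules
$$eH^{|I|}(Y,\omega_Y^\kappa)_\gm\simeq M_I\otimes_{\Lambda,\chi_\kappa}\cO.$$
\item If $\kappa$ is strongly $I$-regular, then $eH^i(X,\omega^\kappa)_\gm=0$ for $i\neq|I|$, and there is an isomorphism of $\TT$-modules
$$eH^{|I|}(X,\omega^\kappa)_\gm\simeq M_I\otimes_{\Lambda,\chi_\kappa}\cO.$$
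\end{enumerate}
\end{theo}

\subsection{Cohomology in large weight}

Let $s,t:C\to S$ be maps of proper $\cO$-schemes, and let $S^\circ\subset S$ be open. Let $\cN$ be a line bundle on $S$, with a map $\theta:t^*\cN\to s^*\cN$. We assume that $s$ and $t$ both send the non-vanishing locus $C^\circ$ of $\theta$ into $S^\circ$.

By an \emph{object} we mean a coherent sheaf on $S^\circ$, killed by a power of $\varpi$, with a correspondence $u$ over $C^\circ$. Let $\cG$ be a coherent extension to $S$, again killed by a power of $\varpi$. A map over $C^\circ$ from a bounded above coherent complex to a bounded below complex extends to $C$ after multiplication by a power of $\theta$. Two extensions agree after multiplication by a further power. So for $a$ large, $u\theta^a$ defines an operator on $H^i(S,\cG\otimes\cN^a)$.

\begin{lemm}\label{large}
For $a$ large, $eH^i(S,\cG\otimes\cN^a)$ does not depend on the extension $\cG$. It is functorial in the object, and a short exact sequence of objects gives a long exact sequence. The same bounds on $a$ are valid after tensoring with any line bundle $\cN'$ equipped with a map $t^*\cN'\to s^*\cN'$.
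\end{lemm}

\begin{proof}
Any two extensions receive maps from a third. So let $\alpha:\cG'\to\cG$ be the identity over $S^\circ$. For $a$ large, $u\theta^a$ extends to a map $Lt^*(\cG\otimes\cN^a)\to s^!(\cG'\otimes\cN^a)$. Let $\beta$ be the map it induces on cohomology. After increasing $a$, the two operators are $\alpha\beta$ and $\beta\alpha$, so $\alpha$ identifies the ordinary parts.

Morphisms and short exact sequences extend to $S$ for suitable choices of extensions. The finitely many squares expressing their compatibility with $u$ commute over $C^\circ$, hence over $C$ for $a$ large. All these identities hold on $C$, so they can be tensored with $\cN'$.
\end{proof}

We apply this with $S=S_n$, $C=S_{n+1}$ and $S^\circ=V_n$, for $n\geq1$. Put $\mu=\bigotimes\mu_\tau$ and
$$\cN_n^a=\bigotimes_{j=0}^n\mu(A_j)^{a/(n+1)},$$
where $a$ runs through the large factorials. The $\theta_\tau$ give a map $t^*\cN_n^a\to s^*\cN_n^a$, whose non-vanishing locus is $V_{n+1}$.

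Let $N$ be a $\Lambda$-module of finite cardinality. Choose $n$ such that $N$ is an $\cO[G_n]$-module killed by all the $\tau(\pi)^n$. Let $\cL_N$ be the coherent sheaf on $V_n$ attached to $N$ and to $P_n$. By Proposition \ref{igusa}, $u_{\kappa_0}$ makes $\omega^{\kappa_0}(A_n)\otimes\cL_N$ an object, and this construction is exact in $N$. If $N$ is $\cO/\varpi^m$ with the action $\chi_\kappa$, the object is $(\omega^\kappa(A_n)/\varpi^m,u_\kappa)$.

\begin{defi}
Fix a non-principal ultrafilter on the set of factorials. We let $\mathbf{H}^i(N)$ be the ultraproduct over $a$ of the modules $eH^i(S_n,\cG\otimes\cN_n^a)$, where $\cG$ extends $\omega^{\kappa_0}(A_n)\otimes\cL_N$.
\end{defi}

The ultraproduct only serves to discard finitely many values of $a$. By Lemma \ref{large}, applied also at other tame levels, each Hecke operator and each relation between them is defined for $a$ large. So $\mathbf{H}^i(N)$ is a module over $\Lambda$ and over $\TT[U]$.

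\begin{lemm}\label{level}
The module $\mathbf{H}^i(N)$ does not depend on $n$. The $\mathbf{H}^i$ thus form a cohomological functor on the $\Lambda$-modules of finite cardinality.
\end{lemm}

\begin{proof}
On $S_{n+1}$, the map $t^*\cN_n^a\to s^*\cN_n^a$ factors as
\begin{equation}\label{factor}
t^*\cN_n^a\to\cN_{n+1}^a\to s^*\cN_n^a.
\end{equation}
The maps $\theta_\tau$ of the $j$-th isogeny occur with exponents $\frac{a(n+2-j)}{(n+1)(n+2)}$ and $\frac{aj}{(n+1)(n+2)}$. So both maps vanish, to an order growing with $a$, along the divisor $\Theta$ complementary to $V_{n+1}$.

The sheaf at level $n+1$ is the pull-back by $t$ of the sheaf at level $n$. For $a$ large, pull-back and the first map of (\ref{factor}) give a map $\alpha$ from the cohomology at level $n$ to the cohomology at level $n+1$. The correspondence and the second map give a map $\beta$ in the other direction. The operator at level $n$ is $\beta\alpha$. We must show that the operator at level $n+1$ is $\alpha\beta$ for $a$ large.

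Fix a large $a_0$, and let $\cG$ be the twisted sheaf on $S_{n+1}$. Both operators come from maps $Rs_*\cG\to Rt_*\cG$. Their difference $\partial$ defines a class in degree $0$ of the complex
$$\varinjlim_c\ \RHom\big(Rs_*(\cG(-c\Theta)),Rt_*(\cG(c\Theta))\big).$$
In the interior, the computation of \S\ref{operators} identifies this complex with the direct image of $\RHom(t^*\cG,s^!\cG)$ from $V_{n+2}$, where $t^*\cG$ and $s^!\cG$ are sheaves. Near the boundary, $V_{n+1}$ is open and closed in the special fiber, and the complex is the $\RHom$ of the two direct images from $V_{n+1}$, which are sheaves. It thus lies in degrees $\geq0$, and the vanishing of the class can be checked locally. It holds in the interior because $u_{\kappa_0}$ at level $n+1$ is the base change of $u_{\kappa_0}$ at level $n$. At the boundary it is the compatibility of the trace with base change, which can be checked on the generic fiber before tensoring with $\cL_N$.

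So $\partial$ is killed by multiplication on both sides by some power of an equation of $\Theta$. For $a>a_0$, the difference is obtained from $\partial$ by tensoring with $\cN_n^{a-a_0}$ and composing with the two maps (\ref{factor}) for $a-a_0$. It is therefore zero for $a$ large.
\end{proof}

\subsection{Proof of the theorem}

\begin{prop}\label{iwahori}
For all $i$ and $m$, there is an isomorphism of $\TT[U]$-modules
$$eH^i(Y,\cF/\varpi^m)\simeq\mathbf{H}^i\big((\cO/\varpi^m)(\chi_\kappa)\big).$$
\end{prop}

\begin{proof}
Choose an irrational $c\in(0,1)$, and consider the sheaves $\cF_{a\ell(I)-c,\,a}$ as $a$ increases from $0$. The multiplicity of $Y_I$ never changes. The other multiplicities change one at a time, because the $\ell(J)$ are distinct integers. For $a$ an integer, the sheaf is a constant multiple of $\cF(aL)$. Lemma \ref{graded} therefore gives
$$eH^i(\cF/\varpi^m)\simeq eH^i(\cF(aL)/\varpi^m)\quad\text{for all integers }a\geq0.$$

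By Corollary \ref{lyap}, Lemma \ref{large} applies with $S=Y$, $S^\circ=\bigcup V_1(J)$ and $\cN=\cO_Y(L)$. The object $\cF/\varpi^m$ is the direct sum of its restrictions to the $V_1(J)$. On the summands with $J\neq I$, the correspondence is divisible by $\varpi$, so they have no ordinary part. Let $\cG$ extend the summand $J=I$.

By Proposition \ref{igusa}, a power of $\cN_1$ has a trivialization modulo $\varpi$ over $V_1$, compatible with $\theta$. A large $p$-power of this trivialization lifts canonically modulo $\varpi^m$. So for some $b_0$, the sheaves $\cG$ and $\cG\otimes\cN_1^{b_0}$ extend isomorphic objects. By the last assertion of Lemma \ref{large}, we can fix $a$ such that, for all positive multiples $b$ of $b_0$,
$$eH^i(\cF(aL)/\varpi^m)\simeq eH^i(\cG(aL))\simeq eH^i(\cG(aL)\otimes\cN_1^b)\simeq eH^i(\cF(aL)\otimes\cN_1^b/\varpi^m).$$
Over $V_1$, the sheaf $\cF(aL)$ is a constant multiple of $\omega^\kappa(A_1)$. The ultraproduct over $b$ of the last term is thus $\mathbf{H}^i((\cO/\varpi^m)(\chi_\kappa))$.

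The resulting isomorphism commutes with $U$, and with any given finite set of Hecke operators if $a$ is large. This is enough, since both modules are finite.
\end{proof}

\begin{prop}\label{spherical}
If $\kappa$ is strongly $I$-regular, pull-back by $t$ followed by $e$ gives isomorphisms
$$\rho^i:eH^i(X,\omega^\kappa)\to eH^i(Y,\widetilde\omega_Y^\kappa).$$
\end{prop}

\begin{proof}
Let $\cF=\widetilde\omega_Y^\kappa$, and fix a small $a>0$. As $c$ goes from $0$ to $1$, the sheaves $\cF_{c,a}$ decrease from $\cF$ to $\varpi\cF$. Each $Y_J$ occurs once, in the order given by $\ell$. Let $\cF''\subset\cF'$ be the step of $Y_I$, with quotient $\cG$. By Lemma \ref{graded}, the inclusions $\cF'\subset\cF$ and $\varpi\cF\subset\cF''$ are isomorphisms on ordinary parts.

The components which precede $Y_I$ and meet it in a divisor are the $Y_{I\setminus\{\tau\}}$. Hence
$$\cG=\cF\Big(-\sum_{\tau\in I}\Delta_\tau\Big)\Big|_{Y_I}=t^*\omega^\kappa\Big(\sum_{\tau\notin I}\Delta_\tau\Big)\Big|_{Y_I}.$$
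This gives a map $\alpha:\omega^\kappa_\FF\to Rt_*\cG$.

Modulo $\varpi$, the correspondence defining $T$ factors through $Y_I$, because $\sum\Delta_\tau$ contains all the other components. By (\ref{divisor}) and adjunction, its divisor on $Y_I$ is at least $\sum(|k_\tau-1|-1)\Delta_\tau$. As $\kappa$ is strongly $I$-regular, it thus factors through $\cG$. This gives $\beta:Rs_*\cG\to\omega^\kappa_\FF$, with $\beta\alpha=T$ on cohomology. The restriction of $\alpha\beta$ to $V_2$ is $u_\kappa$, so $\alpha\beta$ is the map of Lemma \ref{graded}. Therefore $\alpha$ identifies $eH^i(X_\FF,\omega^\kappa)$ with $eH^i(\cG)$.

The image of $t^*\omega^\kappa$ in $\cF$ vanishes along $Y_J$ for $J\neq I$, so it lies in $\cF'$. We obtain a commutative diagram of long exact sequences
$$\begin{array}{ccccccc}
eH^i(X,\omega^\kappa)&\xrightarrow{\ \varpi\ }&eH^i(X,\omega^\kappa)&\to&eH^i(X_\FF,\omega^\kappa)&\to&\cdots\\
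\downarrow{\scriptstyle\rho^i}&&\downarrow{\scriptstyle\rho^i}&&\downarrow{\scriptstyle\simeq}&&\\
eH^i(Y,\cF)&\xrightarrow{\ \varpi\ }&eH^i(Y,\cF)&\to&eH^i(\cG)&\to&\cdots
\end{array}$$
We conclude by descending induction on $i$. If $\rho^{i+1}$ is bijective, so is $\rho^i$ modulo $\varpi$, and $\rho^i$ is surjective. The diagram in degree $i-1$ shows that $\rho^i$ is surjective on $\varpi$-torsion. Its kernel is then $\varpi$-divisible, hence zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every simple $\Lambda$-module is of the form $\FF(\chi_\kappa)$, with $\kappa$ strongly $I$-regular. By Propositions \ref{iwahori} and \ref{spherical}, the modules
$$\mathbf{H}^i(\FF(\chi_\kappa))_\gm\quad\text{and}\quad eH^i(X_\FF,\omega^\kappa)_\gm=eH^i(X_\FF,\omega^\kappa(-D))_\gm$$
have the same finite length. The first one does not change if we increase the $r_\tau$ by multiples of the order of $G_1$. We claim that it is zero for $i\neq|I|$.

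As we have seen, the correspondence defining $T$ modulo $\varpi$ factors through $Y_I$. The direct image of $\omega^\kappa(-D)$ on $X^{\min}_\FF$ is a sheaf, and it inherits a correspondence on $Z$. Twisting by $\cM^b$ amounts to replacing $r_\tau$ by $r_\tau+bm_\tau$. For $b$ large and divisible, Theorem \ref{vanishing} gives the claim for $i>|I|$.

The Serre dual of $H^i(X_\FF,\omega^\kappa)$ is the $H^{d-i}$ of $(\omega^\kappa)^{-1}\otimes\bigotimes\lambda_\tau(-D)$, and the dual of $T$ is given by the transposed correspondence. The transposed form of Theorem \ref{vanishing} therefore gives the claim for $d-i>d-|I|$.

By d\'evissage, $\mathbf{H}^i(N)$ is finite for every $N$, and $\mathbf{H}^i(N)_\gm=0$ for $i\neq|I|$. The $\Lambda$-linear functor $\mathbf{H}(N)=\mathbf{H}^{|I|}(N)_\gm$ is thus exact. Let $\mathfrak{a}\subset\Lambda$ be an open ideal. By right exactness, $\mathbf{H}(N)=\mathbf{H}(\Lambda/\mathfrak{a})\otimes_\Lambda N$ whenever $\mathfrak{a}N=0$. By exactness, $\mathbf{H}(\Lambda/\mathfrak{a})$ is then projective over $\Lambda/\mathfrak{a}$. It follows that
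$$M_I=\varprojlim_{\mathfrak{a}}\mathbf{H}(\Lambda/\mathfrak{a})$$
is a finite projective $\Lambda$-module, and that $\mathbf{H}(N)=M_I\otimes_\Lambda N$ for all $N$.

By Proposition \ref{iwahori} with $m=1$, the module $eH^i(Y,\cF)_\gm$ is zero for $i\neq|I|$ and free over $\cO$ for $i=|I|$. By the same proposition, $eH^{|I|}(Y,\cF)_\gm$ and $M_I\otimes_{\Lambda,\chi_\kappa}\cO$ are isomorphic $\TT[U]$-modules modulo every power of $\varpi$. The sets of such isomorphisms are finite and non-empty, so their inverse limit is non-empty. Taking $\cF=\omega_Y^\kappa$ proves (1). Taking $\cF=\widetilde\omega_Y^\kappa$ and applying Proposition \ref{spherical} proves (2).
\end{proof}

\end{document}
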